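\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\cH}{\mathcal H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\T}{\boldsymbol T}
\newcommand{\M}{\boldsymbol M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mob}{\textup{M\"ob}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Homogeneous tuples over the poly-disc]{A Short Proof of the Classification of Homogeneous Tuples in the Cowen-Douglas Class over the Poly-disc}
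\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cowen-Douglas class, homogeneous operators, quasi-invariant kernels, lowest weight vectors}
\subjclass[2020]{Primary: 47B13, 47B32. Secondary: 17B10}

\begin{abstract}
Deb and Hazra classified the irreducible tuples in $\mathrm B_r(\D^n)$, $r\le 3$, that are homogeneous under $\mob^n$ or under $\Aut(\D^n)$. We give a short proof of their theorem. In a suitable frame the constant functions are lowest weight vectors, so the inner product of the Hilbert space is determined by its restriction to the constants, and this restriction is subject to no inequalities beyond positivity. The argument does not depend on the rank. It identifies the irreducible $\mob^n$-homogeneous tuples in every $\mathrm B_r(\D^n)$ with certain systems of $r\times r$ matrices, which for $r\le3$ can be listed by inspection. The accompanying results on homogeneous vector bundles are also recovered.
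\end{abstract}

\maketitle

\section{Introduction}

Write $\mob$ for the group of bi-holomorphic maps of the unit disc $\D$. The group $\Aut(\D^n)$ is generated by $\mob^n$ and the permutations of the variables. A commuting tuple $\T=(T_1,\dots,T_n)$ of bounded operators on a Hilbert space $\cH$, with joint spectrum in $\overline{\D}{}^n$, is \emph{homogeneous} under a subgroup $G$ of $\Aut(\D^n)$ if $g(\T)$ and $\T$ are unitarily equivalent for each $g\in G$. When no group is named, $G=\mob^n$. The tuple is \emph{irreducible} if the $T_i$ have no non-trivial common reducing subspace. It belongs to the Cowen-Douglas class $\mathrm B_r(\D^n)$ of \cite{CD,CS} if
\begin{itemize}
\item $\ker(\T-w):=\bigcap_i\ker(T_i-w_i)$ has dimension $r$ for each $w\in\D^n$;
\item the map $f\mapsto((T_i-w_i)f)_{i=1}^n$ has closed range for each $w\in\D^n$;
\item the spaces $\ker(\T-w)$, $w\in\D^n$, span a dense subspace of $\cH$.
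\end{itemize}

For $n=1$, the homogeneous members of this class were found by Misra \cite{Mi} in rank one, by Wilkins \cite{W} in rank two, and by Kor\'anyi and Misra \cite{KM1,KM2} in general. Irreducible bounded symmetric domains are studied in \cite{KM3}.

\smallskip
\textit{Main Question:} Which irreducible tuples in $\mathrm B_r(\D^n)$ are homogeneous under $\mob^n$, and which of these are homogeneous under $\Aut(\D^n)$?
\smallskip

The main theorem of Deb and Hazra \cite{DH} answers this for $r\le3$ (see Theorems 3.1, 6.7, 8.5 and Section 8.2 there). In rank three it gives, besides tensor products, two families called Type I and Type II. Another proof for $r\le2$ is in \cite{De}. Examples of every rank are constructed in \cite{DH2}, where the classification for $r>3$ is left open.

The proof in \cite{DH} lifts the group action to a vector bundle, describes the bundle by holomorphic induction, and invokes the one variable classification. Positivity, boundedness, irreducibility and inequivalence are then settled family by family, through computations with kernels, determinants and curvatures.

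The proof given here uses none of these steps. Differentiating the normalized kernel produces a frame in which the adjoint of $\partial_i$ is $F_i=z_i^2\partial_i+z_i\Lambda_i+Y_i$, with constant matrices $\Lambda_i$, $Y_i$. The constants are killed by the $\partial_i$ and generate all polynomials under the $F_i$. We therefore take as parameter the inner product of $\cH$ on the constants, instead of the value $K(0,0)$ of the kernel, and no positivity problem remains. From operator theory we use two standard facts.
\begin{itemize}
\item[(A)] For $\T\in\mathrm B_r(\D^n)$, the spaces $\ker(\T-w)$ have local holomorphic frames \cite{CS}.
\item[(B)] For $\lambda\in(0,\infty)^n$, let $\A^{(\lambda)}$ be the space with reproducing kernel $\prod_i(1-z_i\bar w_i)^{-\lambda_i}$. The multiplications by $z_1,\dots,z_n$ on it are bounded, each has spectrum $\overline\D$, and their adjoints form a tuple in $\mathrm B_1(\D^n)$.
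\end{itemize}

Several ingredients are borrowed, although we prove what we need of them. Normalized kernels come from \cite{CS}. The cocycle $J$, the map $\Gamma$, formula \eqref{closed}, and the observation that $\Gamma$ merely changes the norm to an equivalent one are due to Kor\'anyi and Misra \cite{KM1,KM2} for $n=1$. Versions for the poly-disc appear in \cite{DH,DH2}. Proposition \ref{structure} and Lemma \ref{rigid} are elementary infinitesimal substitutes for the lifting theorem \cite[Theorem 2.1]{KM2}.

In Section \ref{S2} we derive the differential equation of a quasi-invariant kernel. Section \ref{S3} uses it to classify the irreducible homogeneous tuples of every rank (Theorem \ref{main}; the case $n=1$ is the classification of \cite{KM2}). The theorem of Deb and Hazra is read off in Section \ref{S4}, as Theorems \ref{list} and \ref{aut}. Section \ref{S5}, which is not needed for the operators, recovers their results on vector bundles.

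\section{A differential equation for quasi-invariant kernels}\label{S2}

We use multi-indices $k\in\mathbb Z_{\ge0}^n$, write $\eps_1,\dots,\eps_n$ for the unit vectors, and put $(\lambda)_k=\prod_i\lambda_i(\lambda_i+1)\cdots(\lambda_i+k_i-1)$.

\begin{defn}
A \emph{system} $(\Lambda,Y)$ on a finite dimensional Hilbert space $V$ consists of self-adjoint operators $\Lambda_1,\dots,\Lambda_n$ and operators $Y_1,\dots,Y_n$ such that
\begin{equation}\label{rel}
[\Lambda_i,\Lambda_j]=[Y_i,Y_j]=0,\qquad[\Lambda_i,Y_j]=2\delta_{ij}Y_j .
\end{equation}
It is \emph{positive} if every $\Lambda_i$ is positive definite, and \emph{irreducible} if its $2n$ operators have no non-trivial common reducing subspace.
\end{defn}

The joint eigenvalues $\lambda$ of the $\Lambda_i$ are called \emph{weights}. The joint eigenspaces $V_\lambda$ satisfy $Y_iV_\lambda\subseteq V_{\lambda+2\eps_i}$. On $V$-valued holomorphic functions put
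\[
H_i=2z_i\partial_i+\Lambda_i,\qquad F_i=z_i^2\partial_i+z_i\Lambda_i+Y_i .
\]
Expanding the brackets shows that \eqref{rel} holds exactly when the triples $(\partial_i,H_i,F_i)$ for different $i$ commute and
\begin{equation}\label{sl2}
[\partial_i,F_i]=H_i,\qquad[H_i,\partial_i]=-2\partial_i,\qquad[H_i,F_i]=2F_i .
\end{equation}

By a \emph{kernel} we mean an $r\times r$ matrix function $K(z,w)$, defined near $(0,0)$ and holomorphic in $(z,\bar w)$, with $K(z,w)^*=K(w,z)$ and $K(0,0)>0$. A \emph{change of frame} replaces $K$ by the \emph{equivalent} kernel $\Phi(z)K(z,w)\Phi(w)^*$, where $\Phi$ is holomorphic and invertible near $0$. We call $K$ \emph{irreducible} if it is not equivalent to a direct sum, and \emph{quasi-invariant} if $K(gz,gw)$ is equivalent to $K$ for all $g\in\mob^n$ near the identity. No regularity in $g$ is assumed.

The choice $\Phi(z)=K(0,0)^{1/2}K(z,0)^{-1}$ makes any kernel \emph{normalized}, meaning that $K(z,0)=K(0,w)=I$. Setting $w=0$ and then $z=0$ gives two facts.
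\begin{itemize}
\item[(N1)] Equivalent normalized kernels are conjugate by a constant unitary matrix.
\item[(N2)] If $K$ is normalized and $\Phi(z)K(z,w)=K(z,w)\Psi(w)^*$, then $\Phi$ is a constant matrix commuting with $K$, and $\Psi=\Phi^*$.
\end{itemize}
The Taylor coefficients of a kernel form a self-adjoint set of matrices, and a non-trivial projection commuting with them splits the kernel. So the double commutant theorem gives a third fact.
\begin{itemize}
\item[(N3)] The Taylor coefficients of an irreducible normalized kernel generate the algebra $\mathrm M(r,\C)$.
\end{itemize}

Let $\fs\cong\mathfrak{sl}(2,\C)^n$ be the span of the vector fields $\partial_i$, $z_i\partial_i$, $z_i^2\partial_i$. Let $\dagger$ be the conjugate-linear involution of $\fs$ that fixes $z_i\partial_i$ and exchanges $\partial_i$ with $z_i^2\partial_i$. It reverses brackets. The fields with $\xi^\dagger=-\xi$, which we call \emph{real}, are the generators of the one-parameter subgroups of $\mob^n$. They span $\fs$.

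For a holomorphic differential operator $D$ with matrix coefficients, let $DK$ be the result of applying $D$ to the columns of $K(\cdot,w)$, and put $(KD^*)(z,w)=(DK)(w,z)^*$. Thus a term $p(z)q(w)^*$ of $K$ contributes $(Dp)(z)q(w)^*$ to $DK$ and $p(z)(Dq)(w)^*$ to $KD^*$. Let $\fg(K)$ be the space of operators $D=\xi+a(z)$, with $\xi\in\fs$ and $a$ holomorphic near $0$, for which
\[
DK=K(D^\dagger)^*
\]
for some, necessarily unique, operator $D^\dagger=\xi^\dagger+b(z)$. Operations in $z$ commute with operations in $w$. Hence $\fg(K)$ is a Lie algebra with involution $\dagger$, and $[D_1,D_2]^\dagger=[D_2^\dagger,D_1^\dagger]$. A change of frame conjugates both $D$ and $D^\dagger$ by $\Phi$.

\begin{lem}\label{onto}
If $K$ is irreducible and quasi-invariant, then the homomorphism $\fg(K)\to\fs$, $\xi+a\mapsto\xi$, is onto and has kernel $\C I$.
\end{lem}

\begin{proof}
We may take $K$ normalized. The kernel of the homomorphism is then $\C I$ by (N2) and (N3). Let $\xi$ be real, with flow $g_t$, and let
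\[
N_t(z,w)=\Phi_t(z)K(g_tz,g_tw)\Phi_t(w)^*
\]
be the normalization described above. It is smooth in $t$ near $0$, and $\Phi_0=I$. By (N1), $N_t=U_tKU_t^*$ for some unitaries $U_t$. By (N3), any matrix $X$ is a non-commutative polynomial in the coefficients of $K$, and $U_tXU_t^*$ is the same polynomial in the coefficients of $N_t$. So $U_tXU_t^*$ is smooth in $t$, however the $U_t$ were chosen, and it equals $X$ at $t=0$. Its derivative at $0$ defines a $*$-derivation of $\mathrm M(r,\C)$, which must be $X\mapsto SX+XS^*$ for some $S=-S^*$. Differentiating $N_t$ at $0$ now gives $DK+KD^*=0$ for $D=\xi+\dot\Phi_0-S$. Thus $D\in\fg(K)$.
\end{proof}

\begin{prop}\label{structure}
After a change of frame, an irreducible quasi-invariant kernel satisfies
\begin{equation}\label{pde}
\partial_iK=KF_i^*,\qquad i=1,\dots,n,
\end{equation}
where $(\Lambda,Y)$ is a system on $\C^r$ for the inner product $\ip{K(0,0)^{-1}\cdot}{\cdot}$.
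\end{prop}

\begin{proof}
By Lemma \ref{onto} and Levi's theorem, the derived algebra of $\fg(K)$ maps isomorphically onto $\fs$. This provides a lift of $\fs$ that respects brackets and $\dagger$. The lifts $\partial_i+a_i$ of the $\partial_i$ commute, so by the Frobenius theorem the equations $\partial_i\Phi=\Phi a_i$, $\Phi(0)=I$, have a holomorphic solution near $0$. After the change of frame $\Phi$, the lift of $\partial_i$ is $\partial_i$.

Let $2z_i\partial_i+b_i$ and $z_i^2\partial_i+c_i$ be the remaining lifts. Their brackets with $\partial_j$ give $\partial_jb_i=0$ and $\partial_jc_i=\delta_{ij}b_i$. Hence these lifts are $H_i$ and $F_i$ for some constant matrices $\Lambda_i$, $Y_i$, and the bracket relations give \eqref{rel}. Also $\partial_i^\dagger=F_i$, which is \eqref{pde}. Finally, \eqref{pde} implies $H_i^\dagger=[\partial_i,F_i]^\dagger=H_i$, that is,
\begin{equation}\label{grading}
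H_iK=KH_i^* .
\end{equation}
At the origin this reads $\Lambda_iK(0,0)=K(0,0)\Lambda_i^*$, the required self-adjointness.
\end{proof}

For the converse, given a system and $g$ in the universal cover of $\mob^n$, put
\begin{equation}\label{cocycle}
J(g,z)=\exp\Big(\sum_i\frac{g_i''(z_i)}{2g_i'(z_i)}\,Y_i\Big)\prod_ig_i'(z_i)^{\Lambda_i/2}.
\end{equation}
The chain rule and the identity $t^{\Lambda_i/2}Y_i=tY_it^{\Lambda_i/2}$ give $J(hg,z)=J(g,z)J(h,gz)$.

\begin{lem}\label{integrate}
Equation \eqref{pde} holds if and only if
\begin{equation}\label{qi}
K(z,w)=J(g,z)K(gz,gw)J(g,w)^*
\end{equation}
for $g$ near the identity. If $K$ is defined on $\D^n\times\D^n$, then \eqref{qi} follows for all $g$.
\end{lem}

\begin{proof}
For $\xi=\sum\xi_i(z_i)\partial_i\in\fs$ put $D_\xi=\xi+\frac12\sum(\xi_i'\Lambda_i+\xi_i''Y_i)$. This sends $\partial_i,2z_i\partial_i,z_i^2\partial_i$ to $\partial_i,H_i,F_i$. Hence \eqref{pde} is equivalent to $D_\xi K+KD_\xi^*=0$ for all real $\xi$. By the cocycle identity, the derivative of the right side of \eqref{qi} along the flow $g_t$ of a real $\xi$ is
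\[
J(g_t,z)\,(D_\xi K+KD_\xi^*)(g_tz,g_tw)\,J(g_t,w)^* .
\]
The flows fill a neighbourhood of the identity and generate the group, so both claims follow.
\end{proof}

The last lemma of this section settles all questions of irreducibility and equivalence. Its proof is the usual one that $\mathfrak{su}(1,1)$ has no non-trivial finite dimensional unitary representation.

\begin{lem}\label{rigid}
Let $K$ be any kernel satisfying \eqref{pde}. If $\Phi,\Psi$ are holomorphic and $\Phi(z)K(z,w)=K(z,w)\Psi(w)^*$, then $\Phi$ is constant and commutes with all $\Lambda_i$ and $Y_i$.
\end{lem}

\begin{proof}
These $\Phi$ form an ideal $\mathcal A$ of $\fg(K)$, the kernel of $\fg(K)\to\fs$. Fix $i$, and let $e,h,f$ be the operators on $\mathcal A$ given by bracketing with $\partial_i,H_i,F_i$. We must show that they vanish. Pass to the normalized frame. By (N2), $\mathcal A$ becomes an algebra of constant matrices on which $\dagger$ is the ordinary adjoint. If $\partial_i$ becomes $\partial_i+a(z)$, then $e\Phi=[a(z),\Phi]=[a(0),\Phi]$. For $\Phi,X\in\mathcal A$ we have $(fX)^*=-e(X^*)$, because $\dagger$ reverses brackets, and so
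\[
\tr\big((e\Phi)X^*\big)=-\tr\big(\Phi\,e(X^*)\big)=\tr\big(\Phi\,(fX)^*\big).
\]
Thus $f=e^*$ for the trace inner product on $\mathcal A$, and $h=[e,e^*]$ is self-adjoint. By \eqref{sl2},
\[
0\le\tr h^2=\tr\big([h,e]e^*\big)=-2\tr(ee^*)\le0 .
\]
Hence $e=f=h=0$.
\end{proof}

\section{Irreducible homogeneous tuples in $\mathrm B_r(\D^n)$}\label{S3}

\subsection{Construction of the Hilbert spaces}
Let $(\Lambda,Y)$ be a positive system on a space $V$ of dimension $r$. On $\A=\bigoplus_\lambda\A^{(\lambda)}\otimes V_\lambda$ define $\Gamma$ by the finite sum
\[
\Gamma(fv)=\sum_{j}\frac{\partial^jf}{j!\,(\lambda)_j}\,Y^jv,\qquad f\in\A^{(\lambda)},\ v\in V_\lambda .
\]
The monomials are orthogonal in $\A^{(\lambda)}$, with $\|z^k\|_\lambda^2=k!/(\lambda)_k$. Therefore
\[
\|\partial_iz^k\|^2_{\lambda+2\eps_i}=\lambda_i(\lambda_i+1)\frac{k_i}{\lambda_i+k_i}\,\|z^k\|_\lambda^2,
\]
and $\partial_i:\A^{(\lambda)}\to\A^{(\lambda+2\eps_i)}$ is bounded. So $\Gamma-I$ is bounded on $\A$, and it is nilpotent because it raises weights. Consequently $\Gamma$ is invertible, both on $\A$ and on the space $V[z]$ of $V$-valued polynomials.

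Let $\cH(\Lambda,Y)$ be the space $\A$ with the equivalent norm $\|\Gamma^{-1}f\|_{\A}$, and let $\M$ be the tuple of multiplications by $z_1,\dots,z_n$ on it. Since $\Gamma$ fixes the constants, they form an isometric copy of $V$. By (B) and the equivalence of the norms, $\M$ is bounded, its spectrum lies in $\overline\D{}^n$, and $\M^*\in\mathrm B_r(\D^n)$.

\begin{lem}\label{lowest}
For a constant $v\in V_\lambda$,
\begin{equation}\label{lower}
\partial_iF^kv=k_i(\lambda_i+k_i-1)F^{k-\eps_i}v,
\end{equation}
and $F^kv=(\lambda)_k\Gamma(z^kv)$. Hence the $F^kv$ span $V[z]$, and in $\cH(\Lambda,Y)$
\begin{equation}\label{gram}
\ip{F^kv}{F^lv'}=\delta_{kl}\,k!\,(\lambda)_k\ip{v}{v'},\qquad v\in V_\lambda,\ v'\in V .
\end{equation}
\end{lem}

\begin{proof}
As $\partial_iv=0$ and $H_iv=\lambda_iv$, \eqref{lower} follows from \eqref{sl2} by induction on $k_i$. Both families $p_k=F^kv/(\lambda)_k$ and $p_k=\Gamma(z^kv)$ therefore satisfy $\partial_ip_k=k_ip_{k-\eps_i}$ and $p_k(0)=Y^kv/(\lambda)_k$. These conditions determine the $p_k$ recursively, so the families agree. The rest follows from the definition of the norm.
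\end{proof}

\subsection{Homogeneity, irreducibility and inequivalence}

\begin{prop}\label{model}
The tuple $\M$ on $\cH(\Lambda,Y)$ is homogeneous. It is irreducible if and only if $(\Lambda,Y)$ is. Two such tuples are unitarily equivalent if and only if their systems are.
\end{prop}

\begin{proof}
Let $v$ run through an orthonormal basis of $V$ made of weight vectors, and let $\lambda$ denote the weight of $v$. By Lemma \ref{lowest}, the reproducing kernel is
\begin{equation}\label{series}
K(z,w)=\sum_{v,k}\frac{(F^kv)(z)\,(F^kv)(w)^*}{k!\,(\lambda)_k}.
\end{equation}
Differentiating term by term and using \eqref{lower} gives \eqref{pde}. By Lemma \ref{integrate}, $f\mapsto J(g,\cdot)\,(f\circ g)$ is then unitary for every $g$, and it intertwines $\M$ with $g(\M)$.

Suppose that a bounded operator $W$ commutes with all $M_i$ and $M_i^*$. Then $W$ and $W^*$ preserve the spaces $\ker(\M^*-\bar w)=K(\cdot,w)V$. So they are the multiplications by holomorphic matrix functions $\Phi$ and $\Psi$, and $\Phi(z)K(z,w)=K(z,w)\Psi(w)^*$. By Lemma \ref{rigid}, $\Phi$ is the constant $W|_V$, and it commutes with the system. Taking for $W$ a projection, we see that a reducible tuple has a reducible system. A unitary equivalence between two of our tuples may be regarded as an off-diagonal operator $W$ on the space of the direct sum of their systems. Hence it restricts to a unitary equivalence of the systems. The converse implications are clear from the construction.
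\end{proof}

\subsection{Completeness}
A tuple and its adjoint are homogeneous together, since $g\mapsto\overline{g(\bar z)}$ permutes $\mob^n$.

\begin{thm}\label{main}
For all $n,r\ge1$, the assignment of $\M^*$ on $\cH(\Lambda,Y)$ to $(\Lambda,Y)$ is a bijection from the unitary equivalence classes of irreducible positive systems of dimension $r$ onto those of irreducible homogeneous tuples in $\mathrm B_r(\D^n)$.
\end{thm}

\begin{proof}
By Proposition \ref{model}, only surjectivity remains. Let $\T\in\mathrm B_r(\D^n)$ be irreducible and homogeneous on $\cH$, and put $\M=\T^*$.

\emph{The kernel.} By (A) there are isomorphisms $\gamma(w):\C^r\to\ker(\T-\bar w)$, anti-holomorphic in $w$ near $0$. By (A) and the identity theorem, their ranges over any neighbourhood of $0$ span a dense subspace. We may thus identify $f\in\cH$ with the holomorphic function $\gamma(z)^*f$. Then $M_i$ is multiplication by $z_i$, and the reproducing kernel is $K(z,w)=\gamma(z)^*\gamma(w)$.

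A splitting of $K$ would split $\cH$ into orthogonal subspaces spanned by eigenvectors of $\T$, so $K$ is irreducible. A unitary $U$ with $Ug(\M)U^*=\M$ maps $\ker(\T-\bar w)$ onto $\ker(\T-\overline{gw})$. For $g$ near the identity this gives $U\gamma(w)=\gamma(gw)\Phi(w)^*$ with $\Phi$ holomorphic and invertible, so $K$ is quasi-invariant. By Proposition \ref{structure}, we can choose $\gamma$ so that \eqref{pde} and \eqref{grading} hold. Put $V=\C^r$.

\emph{The polynomials are dense in $\cH$.} Let $m_\alpha$ run through the monomials $z^kv$, with $v\in V_\lambda$ taken from a fixed basis of weight vectors. Such a monomial is a joint eigenvector of the $H_i$ with eigenvalue $\lambda+2k$, which we call its weight. The monomials of weight $\nu$ span a finite dimensional space $P_\nu$. Taylor coefficients are bounded functionals on $\cH$, so there are $c_\alpha\in\cH$ with
\[
f=\sum_\alpha\ip{f}{c_\alpha}m_\alpha\quad(f\in\cH),\qquad K(z,w)=\sum_{\alpha,\beta}\ip{c_\beta}{c_\alpha}\,m_\alpha(z)m_\beta(w)^* .
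\]
The $c_\alpha$ span a dense subspace. They are linearly independent, because the functions $K(\cdot,0)p\in\cH$, $p\in V[z]$, realize every finite jet at $0$. By \eqref{grading}, $\ip{c_\beta}{c_\alpha}=0$ unless $m_\alpha$ and $m_\beta$ have the same weight. So the $c_\beta$ of weight $\nu$ lie in $P_\nu$, and by counting they form a basis of it. Thus $\cH$ is the orthogonal sum of the $P_\nu$.

\emph{The inner product.} Give $V$ the inner product that the constants inherit from $\cH$. The spaces $V_\lambda\subseteq P_\lambda$ are orthogonal, so $(\Lambda,Y)$ is a system for this inner product too. Write $K=\sum_ap_a(z)p_a(w)^*$, using orthonormal bases of the $P_\nu$. Comparing the coefficients of $p_b(z)p_a(w)^*$ in \eqref{pde} gives
\[
\ip{\partial_ip}{q}=\ip{p}{F_iq},\qquad p,q\in V[z].
\]
For $0\ne v\in V_\lambda$ we get $\ip{z_iv}{F_iv}=\|v\|^2\neq0$, and hence
\[
0<\|F_iv\|^2=\ip{\partial_iF_iv}{v}=\lambda_i\|v\|^2 .
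\]
So the system is positive. Further, $\ip{F^kv}{F^lv'}=\ip{\partial^lF^kv}{v'}$. By \eqref{lower} this vanishes unless $l\le k$, by symmetry it vanishes unless $k\le l$, and for $k=l$ it equals $k!(\lambda)_k\ip{v}{v'}$. This is \eqref{gram}. Hence $\cH$ and $\cH(\Lambda,Y)$ induce the same inner product on their common dense subspace $V[z]$, and their multiplication tuples are unitarily equivalent. The system is irreducible by Proposition \ref{model}.
\end{proof}

\section{Classification of irreducible homogeneous tuples of rank at most three}\label{S4}

\subsection{Homogeneity with respect to $\mob^n$}
The \emph{graph} of a system has the weights as vertices, with an edge from $\lambda$ to $\lambda+2\eps_i$ when $Y_iV_\lambda\ne0$. The graph of an irreducible system is connected.

\begin{lem}\label{small}
Up to a permutation of the indices $1,\dots,n$, the irreducible systems of dimension $r\le3$ are those in the table. Here $\lambda\in\mathbb R^n$, the $e_a$ form an orthogonal basis of weight vectors with $\|e_1\|=1$ and $\|e_{a+1}\|=\mu_a^{-1}$, and every $Y_ie_a$ not shown is $0$.
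\[
\begin{array}{c|c|l|l}
 & r & \text{weights of }e_1,\dots,e_r & \text{action of }Y\\ \hline
\mathrm{(a)}&1&\lambda&\\
\mathrm{(b)}&2&\lambda,\ \lambda+2\eps_1&Y_1e_1=e_2\\
\mathrm{(c)}&3&\lambda,\ \lambda+2\eps_1,\ \lambda+4\eps_1&Y_1e_1=e_2,\ Y_1e_2=2e_3\\
\mathrm{(I)}&3&\lambda,\ \lambda+2\eps_1,\ \lambda+2\eps_2&Y_1e_1=e_2,\ Y_2e_1=e_3\\
\mathrm{(II)}&3&\lambda+2\eps_2,\ \lambda+2\eps_1,\ \lambda+2\eps_1+2\eps_2&Y_1e_1=e_3,\ Y_2e_2=e_3
\end{array}
\]
Different rows, or different parameters $(\lambda,\mu)$, give inequivalent systems. A system in the table is positive if and only if $\lambda\in(0,\infty)^n$.
\end{lem}

\begin{proof}
If there is one weight, then $Y=0$ and $r=1$. If there are two, then exactly one $Y_i$ is non-zero. An eigenvector $v$ of $Y_i^*Y_i$ with $Y_iv\neq0$ then spans, together with $Y_iv$, a reducing subspace, so $r=2$.

If there are three weights, then the weight spaces are lines, and the graph is a path because a lattice has no triangles. Parallel edges give (c). Edges in different directions $i,j$ cannot follow one another, since $Y_jY_i=Y_iY_j\ne0$ would require a fourth weight. So both leave the middle vertex, which is (I), or both enter it, which is (II).

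As the graphs are trees, the basis can be scaled to give the coefficients shown. Each listed system is irreducible, since its weight spaces are lines and its graph is connected. The weights determine the row and $\lambda$, and the ratios $\|Y_ie_a\|/\|e_a\|$ determine $\mu$.
\end{proof}

\begin{thm}[Deb--Hazra]\label{list}
Up to unitary equivalence and a permutation of the variables, the irreducible $\mob^n$-homogeneous tuples in $\mathrm B_r(\D^n)$, $r\le3$, are exactly the adjoints of the multiplication tuples on the spaces of the following functions:
\begin{align*}
\mathrm{(a)}\quad&f_1,\\
\mathrm{(b)}\quad&\big(f_1,\ f_2+\tfrac1{\lambda_1}\partial_1f_1\big),\\
\mathrm{(c)}\quad&\big(f_1,\ f_2+\tfrac1{\lambda_1}\partial_1f_1,\ f_3+\tfrac2{\lambda_1+2}\partial_1f_2+\tfrac1{\lambda_1(\lambda_1+1)}\partial_1^2f_1\big),\\
\mathrm{(I)}\quad&\big(f_1,\ f_2+\tfrac1{\lambda_1}\partial_1f_1,\ f_3+\tfrac1{\lambda_2}\partial_2f_1\big),\\
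\mathrm{(II)}\quad&\big(f_1,\ f_2,\ f_3+\tfrac1{\lambda_1}\partial_1f_1+\tfrac1{\lambda_2}\partial_2f_2\big).
\end{align*}
Here $\lambda\in(0,\infty)^n$, $\mu_a>0$, and $f_a$ ranges over $\A^{(\nu_a)}$, where $\nu_a$ is the weight of $e_a$ in Lemma \ref{small}. The squared norm is $\|f_1\|^2+\sum_{a<r}\mu_a^{-2}\|f_{a+1}\|^2$. Different rows, or different parameters, give inequivalent tuples.
\end{thm}

\begin{proof}
The displayed functions are $\Gamma(\sum_af_ae_a)$. Apply Theorem \ref{main} and Lemma \ref{small}.
\end{proof}

The spaces (a), (b), (c) are tensor products of a one variable space from \cite{KM1} with $n-1$ scalar spaces. The spaces (I) and (II) are the Type I and Type II spaces of \cite[Section 7]{DH}, where the parameters of Type II are written $(\alpha,\beta)$. Their kernels are given in Remark \ref{kernels}.

\subsection{Homogeneity with respect to $\Aut(\D^n)$}
The next theorem is due to Deb and Hazra for $r\le3$.

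\begin{thm}\label{aut}
The irreducible $\Aut(\D^n)$-homogeneous tuples in $\mathrm B_r(\D^n)$ are as follows.
\begin{itemize}
\item[(i)] For $r=1$, they are the tuples \textup{(a)} with $\lambda_1=\dots=\lambda_n$.
\item[(ii)] For $2\le r\le n$ there are none. This covers $r=2$, $n\ge2$ and $r=3$, $n\ge3$.
\item[(iii)] For $r=3$, $n=2$, they are the tuples \textup{(I)} with $\lambda_1=\lambda_2$, $\mu_1=\mu_2$, and the tuples \textup{(II)} with $\lambda_1=\lambda_2$, $\mu_1=1$.
\end{itemize}
\end{thm}

\begin{proof}
Permuting the operators $M_i$ amounts to permuting the indices of the system. By Theorem \ref{main}, we are looking for the irreducible positive systems that are equivalent to all their permutations. This gives (i). If $r>1$, then some $Y_i$ is non-zero, and hence all are. Every $2\eps_i$ is then a difference of weights. The differences of at most $r$ points span at most $r-1$ dimensions, so $r>n$, which is (ii). For (iii), only (I) and (II) have $Y_1,Y_2\ne0$. Such a system is equivalent to the one with the two indices exchanged exactly when $\lambda_1=\lambda_2$ and $\|Y_1\|=\|Y_2\|$. These norms are $1/\mu_1$ and $1/\mu_2$ in (I), and $1/\mu_2$ and $\mu_1/\mu_2$ in (II).
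\end{proof}

\section{Homogeneous vector bundles}\label{S5}

A hermitian holomorphic vector bundle over $\D^n$ is \emph{homogeneous} if every $g\in\mob^n$ lifts to a holomorphic isometric automorphism of it.

Every system, positive or not, gives such a bundle. The matrix $J(g,0)$ is unitary when $g$ fixes $0$. So $J(g,z)J(g,z)^*$ is the same for all $g$ with $gz=0$; call it $K(z,z)$. Taking $g_i(\zeta)=(\zeta-z_i)/(1-\bar z_i\zeta)$ and polarizing, we find
\begin{equation}\label{closed}
K(z,w)=\Delta\,e^{\sum\bar w_iY_i}\,K(0,0)\,e^{\sum z_iY_i^*}\Delta,\qquad\Delta=\prod_i(1-z_i\bar w_i)^{-\Lambda_i/2},
\end{equation}
with $K(0,0)=I$. The cocycle identity gives \eqref{qi}, and hence \eqref{pde}. Thus the trivial bundle $E(\Lambda,Y)=\D^n\times V$, with metric $\ip{K(z,z)^{-1}\cdot}{\cdot}$, is homogeneous with cocycle \eqref{cocycle}.

\begin{thm}\label{bundles}
The map $(\Lambda,Y)\mapsto E(\Lambda,Y)$ is a bijection from the unitary equivalence classes of irreducible systems onto the equivalence classes of irreducible homogeneous hermitian holomorphic vector bundles over $\D^n$.
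\end{thm}

\begin{proof}
Let $E$ be homogeneous, with metric $\ip{Q(z)^{-1}\cdot}{\cdot}$ in a local holomorphic frame. We first check that $Q$ is real-analytic. As observed in \cite{KM2}, the automorphisms of $E$ over $\mob^n$ form a closed group of isometries of the total space, for the Riemannian metric built from the fibre metric, the Chern connection and the Bergman metric. By the Myers--Steenrod theorem this is a Lie group, so the flow of each real $\xi$ lifts to a smooth flow. Differentiating gives $(\xi+\bar\xi)Q+aQ+Qa^*=0$ with $a$ holomorphic. The fields $\xi+\bar\xi$ span every tangent space. Hence $dQ$ is a linear function of $Q$ with real-analytic coefficients, and $Q$ is real-analytic.

So $Q(z)=K(z,z)$ near $0$, for a quasi-invariant kernel $K$. Holomorphic isometries and holomorphic orthogonal projections are parallel for the Chern connections. These connections are real-analytic and $\D^n$ is simply connected, so such maps extend from a neighbourhood of $0$ to all of $\D^n$. Equivalence and irreducibility of the bundles are therefore those of their kernels.

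Let $K$ be irreducible. By Proposition \ref{structure} and a constant change of frame, we may assume \eqref{pde} and $K(0,0)=I$. Lemma \ref{integrate} then shows that $K$ is the kernel \eqref{closed}, so $E\cong E(\Lambda,Y)$. Finally, as in Proposition \ref{model}, Lemma \ref{rigid} shows that reducing projections of the bundles $E(\Lambda,Y)$, and isometries between them, are constant matrices intertwining the systems.
\end{proof}

Lemma \ref{small}, with $\lambda\in\mathbb R^n$, now lists the irreducible homogeneous bundles of rank at most $3$. By \eqref{closed}, those in rows (a), (b), (c), and so all those of rank $2$, are tensor products of $n$ homogeneous bundles over $\D$, of which at least $n-1$ are line bundles.

\begin{rem}\label{kernels}
By \eqref{qi}, the kernel \eqref{series} of $\cH(\Lambda,Y)$ also has the form \eqref{closed} in any basis of weight vectors, now with
\[
K(0,0)=\sum_{v,k}\frac{(Y^kv)(Y^kv)^*}{k!\,(\lambda)_k}.
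\]
By Theorem \ref{main}, this describes exactly which irreducible homogeneous bundles come from tuples in $\mathrm B_r(\D^n)$. In the basis $e_1,e_2,e_3$, the matrix $K(0,0)$ for (I) and for (II) is, respectively,
\[
\operatorname{diag}\big(1,\ \tfrac1{\lambda_1}+\mu_1^2,\ \tfrac1{\lambda_2}+\mu_2^2\big)\quad\text{and}\quad
\operatorname{diag}\big(1,\ \mu_1^2,\ \tfrac1{\lambda_1}+\tfrac{\mu_1^2}{\lambda_2}+\mu_2^2\big).
\]
Substituting these in \eqref{closed} gives the two kernels displayed in \cite[Section 7]{DH}.
\end{rem}

It remains to treat the \emph{multiplicity-free} case over $\D^2$, in which $V$ is a sum of one dimensional weight spaces. Call a finite non-empty set $S\subset\mathbb Z^2$ a \emph{staircase} if it is connected by unit steps, and if $u\le x\le v$ with $u,v\in S$ implies $x\in S$. The following is a reformulation of \cite[Theorem 5.3 and Corollary 5.4]{DH}. In the language of persistence modules it was proved by Asashiba, Buchet, Escolar, Nakashima and Yoshiwaki \cite[Section 4]{ABENY}. We deduce it by looking at shortest paths. No inner product is involved.

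\begin{thm}\label{stair}
For $n=2$, a multiplicity-free solution of \eqref{rel} is indecomposable if and only if, for some $\lambda$ and some staircase $S$, it has a basis $e_u\in V_{\lambda+2u}$, $u\in S$, with $Y_ie_u=e_{u+\eps_i}$. Here $e_x=0$ for $x\notin S$. Every pair $(\lambda,S)$ occurs.
\end{thm}

\begin{proof}
Invariant subspaces are sums of weight spaces, so indecomposability means that the graph is connected. For a staircase, the stated formulas define commuting $Y_1,Y_2$ with a connected graph.

Conversely, let the graph be connected, and label the weights $\lambda+2u$ by the points $u$ of a set $S\subset\mathbb Z^2$. We claim that a shortest path between two vertices never contains two opposite steps. Otherwise, take an opposite pair as close together as possible, say horizontal. The steps between them are then vertical and all equal. Reversing the path if necessary, we may take them to be $k\ge0$ upward steps. If this portion of the path starts at $x$, it ends at $x+k\eps_2$, and either $Y_2^kY_1$ is non-zero at $x$, or $Y_1Y_2^k$ is non-zero at $x-\eps_1$. In both cases commutativity shows that $Y_2^k$ is non-zero at $x$. So the $k+2$ steps can be replaced by $k$, which proves the claim.

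Now let $u\le v$ lie in $S$. By the claim, a shortest path from $u$ to $v$ only moves up and to the right, so $Y^{v-u}$ is non-zero at $u$. The factors of $Y^{v-u}$ can be applied in any order. Hence $S$ is a staircase, and any two neighbours in $S$ are joined by an edge.

The columns of $S$ are intervals. Choose the $e_u$ in each column so that $Y_2e_u=e_{u+\eps_2}$. Then rescale the columns from left to right, so that one edge between each pair of adjacent columns has coefficient $1$. The rows shared by two adjacent columns form an interval, so $Y_1Y_2=Y_2Y_1$ forces the other edges between them to have coefficient $1$ as well.
\end{proof}

A multiplicity-free system is irreducible exactly when its graph is connected. By Theorems \ref{bundles} and \ref{stair}, the irreducible multiplicity-free homogeneous bundles over $\D^2$ are therefore given by a staircase $S$, a point $\lambda\in\mathbb R^2$, and arbitrary lengths $\|e_u\|$, taken up to a common factor. Their cocycles are given by \eqref{cocycle}.

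\end{document}
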